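# A short proof of the sharp local energy estimate for waves with degenerate trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booth, Christianson, Metcalfe and Perry proved a global local energy estimate, with a sharp loss of $\frac{m-1}{2(m+1)}$ angular derivatives, for the wave equation on a warped product with degenerate trapping. We give a short, self-contained proof. It uses one explicit family of multipliers, one virial identity for an ordinary differential equation, and Plancherel's theorem. We also recover their other two theorems and prove the inhomogeneous estimate that they state without proof.

## 1. Introduction

Fix an integer $m\ge2$, and put
$$a(x)=(1+x^{2m})^{1/2m},\qquad s=\frac{m-1}{2(m+1)}.$$
On $\mathbb R_t\times\mathbb R_x\times\mathbb S^2_\omega$, with metric $-dt^2+dx^2+a^2d\omega^2$, the wave operator is
$$\Box u=-u_{tt}+a^{-2}(a^2u_x)_x+a^{-2}\Delta_\omega u .$$
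We write
$$dV=a^2\,dx\,d\omega,\quad \partial u=(u_t,u_x,a^{-1}\nabla_\omega u),\quad E[u](t)=\int|\partial u|^2\,dV,\quad \Lambda=(1-\Delta_\omega)^{1/2}.$$
Given a time interval $I\ni0$, let $\Omega_j=I\times\{2^j\le\langle x\rangle<2^{j+1}\}$, with measure $dV\,dt$. Define
$$\|u\|_{LE}=\sup_{j\ge0}2^{-j/2}\|u\|_{L^2(\Omega_j)},\qquad \|F\|_{LE^*}=\sum_{j\ge0}2^{j/2}\|F\|_{L^2(\Omega_j)},$$
and $\|u\|_{LE^1}=\|(\partial u,\langle x\rangle^{-1}u)\|_{LE}$. Implicit constants depend only on $m$. In particular, $I=\mathbb R$ is allowed.

**Theorem 1** ([1, Theorem 1.2]). *If $\Box u=0$, then*
$$\|u\|_{LE^1}^2\lesssim E[\Lambda^su](0).$$

As usual, the data lie in the completion of $C_c^\infty\times C_c^\infty$ in the norm on the right. In [1], $\Lambda$ is written $\langle D_\omega\rangle$. The printed definition of $D_\omega$ contains a factor $a^{-1}$, although the operator is treated as commuting with $\Box$. Section 5.4 shows that this factor must be omitted for the theorem to hold for all data, and derives valid versions that retain it.

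### Previous work

Christianson and Wunsch [4] introduced this geometry. They proved sharp local smoothing and resolvent estimates using a two-parameter pseudodifferential calculus, and identified the length scale $\lambda^{-1/(m+1)}$ at angular frequency $\lambda$. See [2, 3] for extensions.

The only proof of Theorem 1 that I know is the original one [1], which adapts the method of [7]. It has three parts.

1. An estimate that degenerates at $x=0$ is assembled from three multiplier estimates and a decomposition into high and low time frequencies.
2. An inhomogeneous ODE is analysed in eight regimes, using WKB energy functionals and a separate treatment of turning points.
3. A duality argument handles the errors created by a time cutoff.

Datchev, Metcalfe, Shapiro and Tohaneanu [5] removed the frequency decomposition for the Dirichlet problem on $\{x\ge x_0\}$ with $x_0>0$. That region has no trapping, and their proof still uses the exterior estimate of [1].

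### What is new

The contribution here is the proof. As in [1, 7], we first prove a degenerate estimate and then study an ODE. The three parts above change as follows.

1. One explicit family of multipliers gives the degenerate estimate on the whole manifold and at all frequencies, with no error terms to absorb (Section 2).
2. One virial identity, used on two intervals, replaces the WKB analysis (Section 3). Turning points are never located.
3. We take the Fourier transform over the whole time axis, without cutting off the solution. The ODE is then homogeneous, and no duality is needed (Section 4).

The tools are classical. The multiplier method is due to Morawetz [9], and the weights $x/(\rho+|x|)$ come from [8, 11]. Piecewise defined multipliers appear in [10]. Near $x=0$, our multiplier has the same leading part as the high-frequency interior multiplier of [1]. The ODE identity is the one-dimensional Rellich–Pohozaev identity; related ODE multipliers are used for damped waves, for example in [6]. No estimate from these papers is assumed.

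## 2. The degenerate estimate

Let
$$\theta=\frac{xa'}{a}=\frac{x^{2m}}{1+x^{2m}},\qquad \|u\|_{\rm deg}=\big\|\big(u_x,\ \theta^{1/2}u_t,\ \theta^{1/2}a^{-1}\nabla_\omega u,\ a^{-1}u\big)\big\|_{LE}.$$
Since $a\approx\langle x\rangle$, this differs from the $LE^1$ norm only in that $\theta$ vanishes at $x=0$.

**Proposition 2.** *If $u$ is smooth, with compact spatial support on bounded time intervals, then*
$$\|u\|_{\rm deg}^2\lesssim \sup_I E[u]+\int_I\!\int|\Box u|\,\big(|u_x|+a^{-1}|u|\big)\,dV\,dt. \tag{1}$$

*Proof.* We may assume that $u$ is real and $I$ is compact. From $\int u^2dx=-2\int xuu_x\,dx$ and $|x|\le a$ we get Hardy's inequality
$$\|a^{-1}u\|_{L^2(dV)}\le2\|u_x\|_{L^2(dV)}. \tag{2}$$
For Lipschitz functions $f(x)$ and $g(x)$, integration by parts gives
$$
\begin{aligned}
-\int\Box u\,(fu_x+gu)\,dV={}&\frac d{dt}\int u_t(fu_x+gu)\,dV\\
&+\int\big(Xu_x^2+Ya^{-2}|\nabla_\omega u|^2+Zu_t^2+g'uu_x\big)\,dV,
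\end{aligned}\tag{3}
$$
where
$$Y=g-\tfrac12f',\qquad Z=\frac{fa'}a-Y,\qquad X=2g-\frac{fa'}a-Y.$$
For $\rho\ge\rho_0:=4(m+1)$, choose
$$k=\min(|x|,x^{2m}),\qquad A=\rho+k,\qquad f=\frac xA,\qquad g=\min\Big(\frac1{2\rho},\frac1A\Big).$$
Then $|f|\le1$ and $0<g\le(\rho+|x|)^{-1}\le a^{-1}$. By (2), the time integral of the last line of (3) is therefore bounded by a constant times the right side of (1), uniformly in $\rho$.

We now check that this line is positive. By symmetry it suffices to consider $x>0$. Note that $fa'/a=\theta/A$. For $x<\rho$ we have $g=1/(2\rho)$, so $g'=0$ and
$$AY=\frac k{2\rho}+\frac{xk'}{2A},\qquad AZ=\theta-AY,\qquad AX=1+\frac k\rho-\theta-AY.$$

*For $0<x<1$:* here $xk'=2mk$ and $k/2\le\theta\le1/2$. Hence
$$\frac k{2\rho}\le AY\le\frac k4,\qquad AZ\ge\frac k4,\qquad AX\ge\frac14.$$

*For $1<x<\rho$:* here $xk'=k=x$. Also $\theta\ge1/2$, and $\theta\ge4/5$ once $x\ge2$. Hence
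$$\frac x{2\rho}\le AY\le\min\Big(\frac x\rho,\frac34\Big),\qquad AZ\ge\frac1{20},\qquad AX\ge1-\theta>0.$$

*For $x>\rho$:* here $g=1/A$ and $f'=\rho/A^2$. Put $\eta=(1-\theta)A$, so that $0\le\eta\le2x^{1-2m}\le\rho/4$. Then
$$A^2X=\frac\rho2+\eta,\qquad A^2Y=A-\frac\rho2,\qquad A^2Z=\frac\rho2-\eta,$$
and all three are at least $\rho/4$. Moreover, $p:=-a^2g'=a^2/A^2$ satisfies $p'=2a^2(\rho-\eta)/(xA^3)>0$. Thus
$$\int_\rho^\infty g'uu_x\,a^2dx=\frac12pu^2\Big|_{x=\rho}+\frac12\int_\rho^\infty p'u^2\,dx\gtrsim\rho^{-3}\int_\rho^{2\rho}u^2a^2\,dx.$$

All contributions are therefore nonnegative. The third region shows that the right side of (1) controls
$$\rho^{-1}\int_I\int_{\rho\le|x|\le2\rho}\big(|\partial u|^2+a^{-2}u^2\big)\,dV\,dt$$
for every $\rho\ge\rho_0$. Taking $\rho=\rho_0$ shows that it also controls
$$\int_I\int_{|x|\le2\rho_0}\big(u_x^2+\theta u_t^2+\theta a^{-2}|\nabla_\omega u|^2\big)\,dV\,dt.$$
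The remaining term is controlled by the fundamental theorem of calculus:
$$\int_{|x|\le\rho_0}u^2\,dx\lesssim\int_{|x|\le2\rho_0}u_x^2\,dx+\int_{\rho_0}^{2\rho_0}u^2\,dx.\qquad\blacksquare$$

## 3. The ODE estimate

For $\tau\in\mathbb R$ and $\lambda\ge0$, put
$$Q=\tau^2-\frac{\lambda^2}{a^2}-\frac{a''}a,\qquad \nu^2=1+\tau^2+\lambda^2.$$

**Lemma 3.** *There is $\delta=\delta(m)\in(0,\frac14]$ such that, for all $\tau,\lambda$ and all $R\in[\delta/2,\delta]$, every solution of $\phi''+Q\phi=0$ satisfies*
$$\nu^2\int_{-R}^R|\phi|^2dx\lesssim\langle\lambda\rangle^{2s}\sum_\pm\big(|\phi'(\pm R)|^2+\nu^2|\phi(\pm R)|^2\big). \tag{4}$$

*Proof.* Write $Q=z+\lambda^2b-W$, where
$$z=\tau^2-\lambda^2,\qquad b=1-a^{-2},\qquad W=a''/a.$$
Near $0$ we have $b=x^{2m}/m+O(x^{4m})$ and $xb'=2x^{2m}+O(x^{4m})$. Also $W$ is smooth and $W(0)=0$. Fix $\delta\le1/4$ so small that, on $[0,\delta]$,
$$\frac{x^{2m}}{2m}\le b\le x^{2m}\le xb',\qquad |xb'-2mb|\lesssim x^{4m},\qquad |W|+|xW'|\le1. \tag{5}$$

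The potential $Q$ is real and even. Both sides of (4) split over real and imaginary parts, and over even and odd parts. So we may assume that $\phi$ is real and either even or odd, and work on $[0,R]$. Put $N=\phi'(R)^2+\nu^2\phi(R)^2$.

For a constant $c$, define
$$e=\phi'^2+Q\phi^2,\qquad J_c=xe+c\,\phi\phi'.$$
By parity, $J_c(0)=0$. Since $e'=Q'\phi^2$ and $(\phi\phi')'=\phi'^2-Q\phi^2$, we have the virial identity
$$J_c'=(1+c)\phi'^2+\big((1-c)Q+xQ'\big)\phi^2. \tag{6}$$

Let $r$ be the largest number in $(0,R]$ such that
$$\lambda^2r^{2m}\le4m^3\big(|z|+r^{-2}\big), \tag{7}$$
and set $\mu=|z|+r^{-2}$.

**Step 1: the interval $[0,r]$.** Take $c=1-\operatorname{sgn}z\in\{0,1,2\}$. By (5) and (6),
$$J_c'\ge\phi'^2+(|z|-1)\phi^2.$$
Also $(x\phi^2)'=\phi^2+2x\phi\phi'\ge\frac12\phi^2-2r^2\phi'^2$. Since $r\le1/4$, these combine to give
$$\Big(J_c+\frac{x\phi^2}{4r^2}\Big)'\ge\frac1{16}\big(\phi'^2+\mu\phi^2\big).$$
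At $x=r$ we have $|Q|\lesssim\mu$ by (5) and (7), and $2|\phi\phi'|\le r(\phi'^2+\mu\phi^2)$. Integration therefore gives
$$\mu\int_0^r\phi^2dx\lesssim r\big(\phi'(r)^2+\mu\phi(r)^2\big). \tag{8}$$

If $r=R$, then (7) gives $\lambda^2\lesssim\mu$. Hence $\nu^2=1+z+2\lambda^2\approx\mu$, and (8) proves (4).

So assume $r<R$. Then (7) is an equality, and we obtain
$$\lambda^2r^{2m}=4m^3\mu,\qquad \nu^2\le3\lambda^2,\qquad r^{-1}\le\lambda^{1/(m+1)}. \tag{9}$$

**Step 2: the interval $[r,R]$.** Take $c=m$ and write $J=J_m$. We show that $xJ'$ is close to $(m+1)J$, so that $J$ grows like $x^{m+1}$.

On this interval $|z-W|\le\mu\le\lambda^2x^{2m}/(4m)$. By (5) and (9),
$$Q\ge\frac{\lambda^2x^{2m}}{4m}=m^2\mu\Big(\frac xr\Big)^{2m}\ge\frac{m^2}{r^2}. \tag{10}$$
It follows that
$$|J-xe|=m|\phi\phi'|\le r\sqrt Q\,|\phi\phi'|\le\tfrac12re,\qquad\text{so}\qquad J\approx xe. \tag{11}$$
By (5) and (10), $Q$ is nearly homogeneous of degree $2m$:
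$$|xQ'-2mQ|\lesssim\mu+\lambda^2x^{4m}\lesssim\Big(\frac rx+x\Big)Q.$$
Identity (6) reads $J'=(m+1)e+(xQ'-2mQ)\phi^2$. Together with (11), this gives
$$|xJ'-(m+1)J|\lesssim(r+x^2)e.$$
Thus $H=x^{-m-1}J\approx x^{-m}e$ satisfies
$$|H'|\lesssim\Big(\frac r{x^2}+1\Big)H. \tag{12}$$
Since $\int_r^R(rx^{-2}+1)\,dx\le2$, Gronwall's inequality gives $H(x)\lesssim H(R)\lesssim N$. That is,
$$e(x)\lesssim x^mN\qquad(r\le x\le R). \tag{13}$$

**Step 3: conclusion.** On $[r,R]$, (10) and (13) give $\lambda^2\phi^2\lesssim x^{-2m}e\lesssim x^{-m}N$. As $m\ge2$,
$$\lambda^2\int_r^R\phi^2dx\lesssim r^{1-m}N.$$
On $[0,r]$, use (8), (9), the bound $\mu\le Q(r)$ from (10), and (13):
$$\lambda^2\int_0^r\phi^2dx=4m^3r^{-2m}\mu\int_0^r\phi^2dx\lesssim r^{1-2m}e(r)\lesssim r^{1-m}N.$$
By (9), $\nu^2\le3\lambda^2$ and $r^{1-m}\le\lambda^{(m-1)/(m+1)}=\lambda^{2s}$. This proves (4). $\blacksquare$

## 4. Proof of Theorem 1

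By density we may take smooth, compactly supported data. The solution then exists for all times and has finite speed of propagation. It suffices to treat $I=\mathbb R$.

Expand $u$ in spherical harmonics. The energy is additive over the modes, and $\|u\|^2_{LE^1}$ is subadditive. So we may assume that
$$u=a^{-1}w(t,x)S(\omega),\qquad -\Delta_\omega S=\lambda^2S,\qquad \|S\|_{L^2(\mathbb S^2)}=1.$$
The equation becomes
$$-w_{tt}+w_{xx}-\big(\lambda^2a^{-2}+a''/a\big)w=0.$$

Proposition 2 and conservation of energy give $\|u\|_{\rm deg}^2\lesssim E[u](0)$. In particular, $w,w_x\in L^2(\mathbb R\times(-1,1))$. The Fourier transform $\hat w(\tau,x)$ in time satisfies $\hat w_{xx}+Q\hat w=0$ in distributions. Testing against a countable dense family of functions of $x$ shows that, for almost every $\tau$, $\hat w(\tau,\cdot)$ is a weak, hence classical, solution on $(-1,1)$.

Apply Lemma 3 to $\hat w(\tau,\cdot)$, average over $R\in[\delta/2,\delta]$, and integrate in $\tau$. Plancherel's theorem gives
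$$
\begin{aligned}
\int_{\mathbb R}\int_{|x|\le\delta/2}\big(|w_t|^2+\lambda^2|w|^2\big)\,dx\,dt
&\lesssim\langle\lambda\rangle^{2s}\int_{\mathbb R}\int_{\delta/2\le|x|\le\delta}\big(|w_x|^2+|w_t|^2+\langle\lambda\rangle^2|w|^2\big)\,dx\,dt\\
&\lesssim\langle\lambda\rangle^{2s}\|u\|_{\rm deg}^2 .
\end{aligned}
$$
The left side controls $u_t$ and $a^{-1}\nabla_\omega u$ on $|x|\le\delta/2$. These are the only parts of the $LE^1$ norm not already controlled by $\|u\|_{\rm deg}$. Hence
$$\|u\|_{LE^1}^2\lesssim\langle\lambda\rangle^{2s}\|u\|^2_{\rm deg}\lesssim\langle\lambda\rangle^{2s}E[u](0)=E[\Lambda^su](0).\qquad\blacksquare$$

## 5. Complements

The proof of Theorem 1 is complete. This section recovers the remaining statements of [1].

### 5.1. Sharpness

The following is Theorem 1.3 of [1], with the uniformity of the constant made explicit. A rescaled bump function replaces the quasimode of [4].

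**Proposition 4.** *For every large eigenvalue $\lambda^2$ of $-\Delta_\omega$, there are a time $T>0$ and a nonzero solution of $\Box\psi=0$, of angular frequency $\lambda$ and with smooth data supported in $|x|\le1/2$, such that*
$$\int_0^T\!\int_{|x|\le1/2}a^{-2}|\nabla_\omega\psi|^2\,dV\,dt\gtrsim E[\Lambda^s\psi](0).$$
*In particular, $s$ cannot be decreased in Theorem 1.*

*Proof.* Let $h=\lambda^{-1/(m+1)}\le1/2$. Fix $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|_{L^2}=1$, take $S$ as in Section 4, and set
$$v=e^{i\lambda t}h^{-1/2}\chi(x/h)S(\omega).$$
Then $\|a^{-1}\nabla_\omega v\|_{L^2(dV)}=\lambda$ and $E[v]\approx\lambda^2$. Also
$$\Box v=\lambda^2bv+v_{xx}+2(a'/a)v_x,\qquad\text{so}\qquad\|\Box v\|_{L^2(dV)}\lesssim\lambda^2h^{2m}+h^{-2}=2h^{-2}.$$
Let $\psi$ be the solution with the same initial data as $v$. The energy inequality gives $E[\psi-v](t)^{1/2}\le Cth^{-2}$. This is at most $\lambda/2$ for
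$$0\le t\le T:=\frac{\lambda h^2}{2C}=\frac{\lambda^{2s}}{2C}.$$
The integral in the statement is therefore at least $T\lambda^2/4\approx E[\Lambda^s\psi](0)$. For a real example, take the real or the imaginary part of $\psi$. $\blacksquare$

### 5.2. The degenerate inhomogeneous estimates

Let $u$ be real and as in Proposition 2, and put $F=\Box u$. The energy identity and (1) give
$$\sup_IE[u]+\|u\|_{\rm deg}^2\lesssim E[u](0)+\sup_{t\in I}\Big|\int_0^t\!\int Fu_t\,dV\,dt'\Big|+\int_I\!\int|F|\big(|u_x|+a^{-1}|u|\big)\,dV\,dt.$$
If $F=F_1+\theta^{1/2}F_2$, then by (2) the last two terms are bounded by a constant times
$$\|F_1\|_{L^1L^2}\sup_IE[u]^{1/2}+\|F_2\|_{LE^*}\|u\|_{\rm deg}.$$
They are also bounded by a constant times
$$\|\Lambda^sF\|_{LE^*}\|\Lambda^{-s}u_t\|_{LE}+\|F\|_{LE^*}\|u\|_{\rm deg}.$$
Absorb $\sup_IE[u]^{1/2}$ and $\|u\|_{\rm deg}$ into the left side, and note that $\theta^{1/2}\approx|x|^m/\langle x\rangle^m$. This gives the two estimates of [1, Theorem 1.1]. The only property of $\Lambda^s$ used is that it is self-adjoint and invertible on each sphere. This argument and Section 2 also apply when $m=1$.

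### 5.3. The sharp inhomogeneous estimate

The following is stated without proof after Theorem 1.2 of [1].

**Proposition 5.** *If $\Box u=F$, then*
$$\|u\|^2_{LE^1}\lesssim E[\Lambda^su](0)+\|\Lambda^{2s}F\|_{LE^*}^2.$$

*Proof.* Repeat the proof of Lemma 3 for $\phi''+Q\phi=G$, writing $\|G\|=\|G\|_{L^2(-R,R)}$. The right side of (6) gains the term $G(2x\phi'+c\phi)$.

In Step 1, its absolute value is at most $\frac1{32}(\phi'^2+\mu\phi^2)+Cr^2G^2$. So the right side of (8) gains $r^2\|G\|^2$.

In Step 2, its absolute value is at most $3x|G|\sqrt e$, by (10). So the right side of (12) gains
$$x^{-m/2}|G|\sqrt H\le r^{m-1}x^{-m}H+r^{1-m}G^2\le rx^{-2}H+r^{1-m}G^2.$$
Hence (13) and Step 3 hold with $N+r^{1-m}\|G\|^2$ in place of $N$. The right side of (4) therefore gains $\langle\lambda\rangle^{4s}\|G\|^2$.

Extending $F$ by zero and approximating, we may assume that $I=\mathbb R$ and that $F$ and the data are smooth and compactly supported. For a single mode, Section 4 now gives
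$$\|u\|_{LE^1}^2\lesssim\langle\lambda\rangle^{2s}\|u\|_{\rm deg}^2+\langle\lambda\rangle^{4s}\|F\|_{LE^*}^2<\infty.$$
By Section 5.2, $\|u\|_{\rm deg}^2\lesssim E[u](0)+\|F\|_{LE^*}\|u\|_{LE^1}$. Absorbing $\|u\|_{LE^1}$ proves the claim for one mode. To sum over the modes $F_n$ of $F$, use Minkowski's inequality in the form $\sum_n\|F_n\|^2_{LE^*}\le\|F\|^2_{LE^*}$. $\blacksquare$

### 5.4. The normalization of $D_\omega$

With the factor $a^{-1}$ printed in [1], the operator $\langle D_\omega\rangle^s$ acts at angular frequency $\lambda$ as multiplication by
$$\sigma(x)=(1+\lambda^2a^{-2})^{s/2}.$$
We have $\sigma\ge1$ and $|\sigma'|\le\sigma/a$. On any fixed compact set, $\sigma\approx\langle\lambda\rangle^s$, with constants depending on the set. Two consequences follow for solutions of $\Box u=0$.

* For data supported in a fixed compact set, (2) gives $E[\langle D_\omega\rangle^su](0)\approx E[\Lambda^su](0)$. The two readings of Theorem 1 then agree.
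* For all data, $\|\langle D_\omega\rangle^{-s}u\|^2_{LE^1}\lesssim E[u](0)$. To see this, apply Theorem 1 on $|x|\le1$ and Proposition 2 on $|x|\ge1$, mode by mode.

For unrestricted data, however, the estimate $\|u\|^2_{LE^1}\lesssim E[\langle D_\omega\rangle^su](0)$ fails with this normalization. Take $\psi$ from Proposition 4. Since $\sigma\le2$ for $|x|\ge\lambda$, (2) and conservation of energy give
$$E[\sigma\psi](t)\le CE[\psi](0)+C_\lambda\int_{|x|\le\lambda}\big(|\partial\psi|^2+|\psi|^2\big)\,dV,$$
with $C$ independent of $\lambda$. By Theorem 1, the last term is integrable over $t\in\mathbb R$. Hence $E[\sigma\psi](t_0)\le2CE[\psi](0)$ for some $t_0<0$. The proposed estimate, started at time $t_0$, would then combine with Proposition 4 to give $\lambda^{2s}\lesssim1$, which is false for large $\lambda$.

## References

1. R. Booth, H. Christianson, J. Metcalfe, J. Perry, *Localized energy for wave equations with degenerate trapping*, Math. Res. Lett. 26 (2019); arXiv:1712.05853. Theorem numbers refer to the arXiv version.
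2. H. Christianson, *High-frequency resolvent estimates on asymptotically Euclidean warped products*, arXiv:1303.6172.
3. H. Christianson, J. Metcalfe, *Sharp local smoothing for manifolds with smooth inflection transmission*, arXiv:1303.3309.
4. H. Christianson, J. Wunsch, *Local smoothing for the Schrödinger equation with a prescribed loss*, Amer. J. Math. 135 (2013); arXiv:1103.3908.
5. K. Datchev, J. Metcalfe, J. Shapiro, M. Tohaneanu, *On the interaction of metric trapping and a boundary*, arXiv:2008.05408.
6. P. Kleinhenz, R. P. T. Wang, *Sharp polynomial decay for polynomially singular damping on the torus*, arXiv:2210.15697.
7. J. Marzuola, J. Metcalfe, D. Tataru, M. Tohaneanu, *Strichartz estimates on Schwarzschild black hole backgrounds*, Comm. Math. Phys. 293 (2010).
8. J. Metcalfe, C. D. Sogge, *Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods*, SIAM J. Math. Anal. 38 (2006).
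9. C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. Roy. Soc. London Ser. A 306 (1968).
10. B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999).
11. J. Sterbenz, *Angular regularity and Strichartz estimates for the wave equation*, with an appendix by I. Rodnianski, Int. Math. Res. Not. (2005).
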